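\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dt}{\tilde d}

\begin{document}

\title[Correction terms of Torelli surgeries]{The optimal linear bound for correction terms of Torelli surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Afton, Kuzbary, and Lidman bounded the change in the Heegaard Floer $d$-invariant under Torelli surgery by a multiple of word length. We prove that their bound holds, with the same constant, when an arbitrary power of a generator counts as one letter. We then show that this bound is attained for words of every length, in every fixed genus $g\geq 2$. Sharpness comes from an inequality for $d$ that plays the role of Morita's formula for the Casson invariant. As an application, for every surface of genus at least two in a homology sphere, every term of the Johnson filtration contains pseudo-Anosov maps along whose powers $d$ grows linearly.
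\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed, connected surface $S$ of genus $g$ in an integral homology sphere $Y$ cuts $Y$ into two pieces. Gluing them back by an element $\phi$ of the mapping class group $\Mod_g$ produces a manifold $Y_{S,\phi}$, or $Y_\phi$ for short. If $\phi$ lies in the \emph{Torelli group} $\I_g$, the kernel of the action on $H_1(S)$, then $Y_\phi$ is again a homology sphere, and the operation is called \emph{Torelli surgery}. In this way each invariant of homology spheres becomes a function on $\I_g$, and one can ask how that function interacts with products and with word metrics.

For the classical invariants the answers are well understood. The Rokhlin invariant gives the homomorphisms of Birman and Craggs \cite{BC}. The Casson invariant is additive up to an error computed by Morita \cite{Morita}. Broaddus, Farb, and Putman \cite{BFP} used Morita's formula to bound the Casson invariant quadratically in word length, and showed that quadratic growth occurs.

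Our subject is the Ozsv\'ath--Szab\'o correction term $d$ \cite{OSgraded}. The group $\I_g$ is generated by separating twists and bounding pair maps. The curves defining such a map cut $S$ in two, and we call the smaller genus of the two pieces the \emph{genus} of the map. Throughout, we write
\[
c(k)=2\lceil k/2\rceil .
\]
Building on work of Lidman, Miller, and Pinz\'on-Caicedo \cite{LMPC}, Afton, Kuzbary, and Lidman \cite[Theorem 1.1]{AKL} proved that if $\A$ is a generating set consisting of such maps, of maximal genus $k_\A$, then
\begin{equation}\label{eq:AKL}
|d(Y_\phi)-d(Y)|\leq c(k_\A)\,\|\phi\|_\A ,
\end{equation}
where $\|\cdot\|_\A$ is word length. By a different argument they showed that $d$ stays bounded when the exponents in a fixed word vary \cite[Theorem 1.9]{AKL}. That bound is not explicit, and it depends on the curves and on the embedding of $S$.

Our first theorem strengthens both statements. Define the \emph{syllable length} $\|\phi\|^{\mathrm{syl}}_\A$ to be the least $q$ such that $\phi$ is a product of $q$ powers of elements of $\A$. It is at most $\|\phi\|_\A$.

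\begin{restatable}{thm}{upperthm}\label{thm:upper}
Let $S$ be a genus $g$ surface in a homology sphere $Y$, and let $\phi=\phi_1^{n_1}\cdots\phi_q^{n_q}$, where $n_i\neq0$ and $\phi_i$ is a positive separating twist or a bounding pair map, of genus $k_i$. Let $I_\pm$ be the set of $i$ such that $\phi_i$ is a bounding pair map or $\pm n_i>0$. Then
\[
-\sum_{i\in I_-}c(k_i)\ \leq\ d(Y_\phi)-d(Y)\ \leq\ \sum_{i\in I_+}c(k_i).
\]
In particular, for $\A$ as in \eqref{eq:AKL} and every $\phi\in\I_g$,
\[
|d(Y_\phi)-d(Y)|\leq c(k_\A)\,\|\phi\|^{\mathrm{syl}}_\A .
\]
\end{restatable}

\begin{rmk}
For one separating twist, the theorem gives $|d(Y_{1/n}(K))-d(Y)|\leq c(g(K))$ for every knot $K\subset Y$. This is \cite[Corollary 1.2]{AKL} without its factor of $|n|$. For $Y=S^3$ this special case is known from \cite{NiWu,Rasmussen}.
\end{rmk}

If the genus of $S$ may grow with $q$, connected sums show that these bounds are sharp. In a fixed genus there is no room for connected sums, and the examples known to us fall short by a factor of two. The best of them are due to Yu \cite[Theorem 5.1]{Yu}, who considers separating twists supported in a certain four-holed sphere in the genus two Heegaard surface of $S^3$. The least number of such twists that produces $d=-2m$ is $2m-1$, whereas \eqref{eq:AKL} only requires $m$. Our second theorem shows that the gap disappears when all curves are allowed.

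\begin{restatable}{thm}{sharpthm}\label{thm:sharp}
Let $S$ be a Heegaard surface of $S^3$ of any genus $g\geq2$, and let $\phi_1^{n_1}\cdots\phi_q^{n_q}$ be any word as in Theorem~\ref{thm:upper}. For each choice of sign there are conjugates $\psi_i$ of $\phi_i$ in $\Mod_g$ such that $\psi=\psi_1^{n_1}\cdots\psi_q^{n_q}$ satisfies
\[
d(S^3_\psi)=\pm\sum_{i\in I_\pm}c(k_i).
\]
\end{restatable}

Thus Theorem~\ref{thm:upper} is the best possible estimate in terms of $g$, the exponents, and the conjugacy classes of the letters. For instance, $m$ separating twists on the genus two Heegaard surface suffice to produce $d=-2m$. We also obtain the growth function of $d$ for the standard infinite generating sets. For $1\leq k\leq g/2$, let $\A_k$ consist of all separating twists and bounding pair maps of genus at most $k$.

\begin{cor}\label{cor:growth}
Let $S$ be a surface of genus $g\geq2$ in a homology sphere $Y$. There is a constant $C$ such that, for all $1\leq k\leq g/2$ and $n\geq 1$,
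\[
c(k)\,n-C\ \leq\ \max_{\|\phi\|_{\A_k}\leq n}|d(Y_\phi)-d(Y)|\ \leq\ c(k)\,n .
\]
For a Heegaard surface of $S^3$ one can take $C=0$. The same statements hold for syllable length.
\end{cor}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For a Heegaard surface of $S^3$, apply Theorem~\ref{thm:sharp} to a product of $n$ positive separating twists of genus $k$. The set $\A_k$ is invariant under conjugation by $\Mod_g$, so Proposition~\ref{prop:transfer} below gives the lower bound for every other embedding.
\end{proof}

To prove Theorem~\ref{thm:sharp} we need to bound $d$ on a product from below. As observed in \cite{AKL}, no analogue of Morita's formula is available for $d$. The following inequality is a substitute. It imitates a connected sum without raising the genus.

\begin{restatable}{thm}{superthm}\label{thm:super}
Let $S$ be a genus $g$ Heegaard surface of $S^3$ and let $\epsilon=\pm1$. There are $f,t\in\Mod_g$ such that, for all $\phi,\psi\in\I_g$, the element $\phi*\psi=(f\phi f^{-1})(t\psi t^{-1})$ satisfies
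\[
\epsilon\, d(S^3_{\phi*\psi})\ \geq\ \epsilon\, d(S^3_\phi)+\epsilon\, d(S^3_\psi).
\]
\end{restatable}

We close with an application to cyclic subgroups. It was conjectured in \cite[Conjecture 1.10]{AKL} that $d$ is bounded on each abelian subgroup of $\I_g$. Yu \cite[Corollary 1.2 and Section 4.3]{Yu} disproved this on the genus two Heegaard surface of $S^3$, with examples in every term of the Johnson filtration. Yu's mapping classes are reducible and live on specially chosen surfaces. We show that the conjecture fails for every embedded surface of genus at least two, and that it fails for pseudo-Anosov maps.

\begin{restatable}{thm}{cyclicthm}\label{thm:cyclic}
Let $S$ be a surface of genus $g\geq2$ in a homology sphere $Y$. Let $\N\leq\I_g$ be normal in $\Mod_g$, with $\I_g/\N$ finitely generated and nilpotent. For every $R>0$ there is a pseudo-Anosov $\phi\in\N$ such that
\[
d(Y_{\phi^n})-d(Y)\geq Rn\qquad\text{for all }n\geq1 .
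\]
\end{restatable}

The hypothesis holds for every term of the Johnson filtration and, when $g\geq3$, for every term of the lower central series of $\I_g$.

\begin{rmk}
The extremal words in Theorem~\ref{thm:sharp} use more curves as they get longer. For one fixed finite generating set $\A$, Theorem~\ref{thm:cyclic} shows that linear growth is the correct order in \eqref{eq:AKL} for every embedding. We do not determine the best slope for an individual finite $\A$.
\end{rmk}

\subsection{Outline}
Section~\ref{sec:background} fixes conventions and recalls the four-manifold associated to three fillings of a surface, which is the source of both our upper and lower bounds. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, Theorems~\ref{thm:sharp} and~\ref{thm:super} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:cyclic} in Section~\ref{sec:cyclic}.

\section{Background}\label{sec:background}

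Manifolds are smooth, compact, and oriented. Singular homology has integer coefficients and Floer homology has $\Z/2$ coefficients. We fix a closed surface $\Sigma=\Sigma_g$ and put $H=H_1(\Sigma)$. An embedded surface $S$ always comes with an identification with $\Sigma$.

\subsection{The Torelli group}
We write $T_\gamma$ for the positive Dehn twist along $\gamma$. A \emph{bounding pair map} is $T_{\gamma_1}T_{\gamma_2}^{-1}$, where $\gamma_1$ and $\gamma_2$ are disjoint, nonisotopic, nonseparating curves whose union separates $\Sigma$. By the change of coordinates principle \cite{FM}, the conjugacy class in $\Mod_g$ of a positive separating twist, or of a bounding pair map, is determined by its genus $k$. We have $g\geq 2k$ in the first case and $g\geq 2k+1$ in the second.

For $g\geq2$, the group $\I_g$ is torsion-free \cite{FM} and is generated by $\A_1$ \cite{Powell,Johnson79}. It is finitely generated for $g\geq3$ \cite{Johnson83}. The $j$th term of the \emph{Johnson filtration} is the kernel of the outer action of $\Mod_g$ on the largest $j$-step nilpotent quotient of $\pi_1(\Sigma)$. The automorphisms of a finitely generated nilpotent group that act trivially on its abelianization form a finitely generated nilpotent group. Hence the quotient of $\I_g$ by each term of the filtration is finitely generated and nilpotent.

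\subsection{Gluings and Dehn surgeries}\label{sec:gluings}

\begin{dfn}
A \emph{filling} is a three-manifold $A$ with the homology of a genus $g$ handlebody, together with an orientation-preserving diffeomorphism $\iota\colon\Sigma\to\partial A$. For $f\in\Mod_g$, the filling $fA$ is $(A,\iota\circ f^{-1})$.
\end{dfn}

The map $H\to H_1(A)$ is onto, and its kernel $L_A\cong H_2(A,\partial A)$ is a Lagrangian summand. We have $L_{fA}=f_*L_A$, so $\I_g$ does not change $L_A$. Two fillings give a closed manifold $Y(A,B)=A\cup_\Sigma -B$, with $H_1(Y(A,B))=H/(L_A+L_B)$ and
\[
Y(fA,fB)=Y(A,B),\qquad Y(B,A)=-Y(A,B).
\]
We call $A$ and $B$ \emph{complementary} if $H=L_A\oplus L_B$. In that case $Y(A,B)$ is a homology sphere, and we abbreviate $d(Y(A,B))$ to $d(A,B)$. Conversely, the Mayer--Vietoris sequence shows that a surface $S$ in a homology sphere $Y$ expresses it as $Y(A,B)$ with $A,B$ complementary. Our convention for Torelli surgery is
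\[
Y_\phi=Y(A,\phi B).
\]

We use Lickorish's description of regluing as surgery \cite{Lickorish}; see also \cite[Section 2.2]{AKL}. Let $\phi=T_{\gamma_1}^{n_1}\cdots T_{\gamma_q}^{n_q}$, and place $\gamma_1,\dots,\gamma_q$ on parallel copies of $S$, in this order from $A$ towards $B$. Then $Y_\phi$ is obtained from $Y$ by surgery on this link, with coefficient $-1/n_i$ on $\gamma_i$ relative to the surface framing. This sign specifies which twist we call positive.

\subsection{3-manifold invariants}
The invariant $d$ is additive under connected sum and changes sign under orientation reversal \cite{OSgraded}. For $k,n\geq1$, \cite[Corollary 1.5]{OSalt} and \cite[Proposition 1.6]{NiWu} give
\begin{equation}\label{eq:torus}
d\big(S^3_{1/n}(T_{2,2k+1})\big)=-c(k),\qquad d\big(S^3_{-1/n}(T_{2,-2k-1})\big)=c(k).
\end{equation}

Let $M$ be a closed, connected three-manifold with $H_1(M)$ torsion-free, so that $M$ has a unique torsion spin$^c$ structure. Let $\underline d(M)$ be the twisted correction term of Behrens and Golla in that structure, and put
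\[
\dt(M)=\underline d(M)+\tfrac12 b_1(M).
\]
For homology spheres, $\dt=d$. We need the following facts.

\begin{thm}[Behrens--Golla \cite{BG}]\label{thm:BG}\leavevmode
\begin{enumerate}
\item The invariant $\dt$ is additive under connected sum.
\item Let $W$ be a negative semidefinite cobordism from a homology sphere $Y$ to $M$, and let $\mathfrak s$ be a spin$^c$ structure on $W$ whose restriction to $M$ is torsion. Then
\[
c_1(\mathfrak s)^2+b_2^-(W)\leq 4\dt(M)-4d(Y).
\]
\item If a rational homology cobordism between $M$ and $M'$ has a spin$^c$ structure that is torsion on both ends, then $\dt(M)=\dt(M')$.
\item We have $\underline d(\Sigma_m\times S^1)=(-1)^{m+1}/2$, that is, $\dt(\Sigma_m\times S^1)=c(m)$.
\end{enumerate}
\end{thm}

In order, these are Proposition 3.7, Theorem 4.1, Corollary 4.2, and Theorem 6.1 of \cite{BG}.

\subsection{Triples of fillings}
Fix three disjoint arcs in $\partial D^2$. Given fillings $A,B,C$, glue $A\times I$, $B\times I$, and $C\times I$ to $\Sigma\times D^2$ along the products of $\Sigma$ with these arcs. Call the result $W(A,B,C)$. We orient $\Sigma\times D^2$, once and for all, so that
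\[
\partial W(A,B,C)=-Y(A,B)\ \sqcup\ -Y(B,C)\ \sqcup\ Y(A,C).
\]
For handlebodies this is the four-manifold of a Heegaard triple \cite[Section 8]{OSdisks}. The next computation goes back to Wall \cite{Wall}; see also \cite{FKSZ}.

\begin{lem}\label{lem:wall}
For $W=W(A,B,C)$ we have $H_1(W)=H/(L_A+L_B+L_C)$ and
\[
H_2(W)=\{(a,b,c)\in L_A\oplus L_B\oplus L_C : a+b+c=0\}.
\]
The intersection number of $(a,b,c)$ and $(a',b',c')$ is $\langle a,b'\rangle$, where $\langle\cdot,\cdot\rangle$ is the intersection pairing on $H$ multiplied by a sign that does not depend on $A,B,C$.
\end{lem}

\begin{proof}
The manifold $W$ deformation retracts to the union of $A$, $B$, and $C$ along $\Sigma$. Thus $H_2(W,\Sigma)=L_A\oplus L_B\oplus L_C$ and $H_1(W,\Sigma)=0$. Since $\Sigma$ bounds in $W$, the exact sequence of the pair gives the two homology groups.

The class $(a,b,c)$ is represented by a cycle built over a tripod in $D^2$ with one foot on each arc. It consists of the products of $a,b,c$ with the three legs, a two-chain in the fiber over the center, and two-chains in the copies of $A,B,C$ over the feet. Represent $(a',b',c')$ using a second tripod that meets the first in one point, where its $B$-leg crosses the $A$-leg of the first. The two cycles meet only over this point, and the contribution there is the intersection number of $a$ and $b'$, up to a fixed sign.
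\end{proof}

Removing a neighborhood of an arc between two boundary components of $W$ replaces them by their connected sum. This changes neither $H_1(W)$, $H_2(W)$, nor the intersection form.

\section{Proof of the upper bound}\label{sec:upper}

The estimate for a single bounding pair map in \cite{LMPC,AKL} comes from the twisted correction term of $\Sigma_m\times S^1$. Applying it $n$ times costs a factor of $n$. We instead treat an $n$th power in one step, which leads to a Seifert fibered space in place of $\Sigma_m\times S^1$. We start with a general comparison.

\begin{lem}\label{lem:compare}
Let $B$ and $B'$ be fillings with $L_B=L_{B'}$, and let $A$ be complementary to them. Put $M=Y(B,B')$. Then
\[
-\dt(-M)\ \leq\ d(A,B')-d(A,B)\ \leq\ \dt(M).
\]
\end{lem}

\begin{proof}
The group $H_1(M)=H/L_B$ is free, so $\dt(\pm M)$ is defined. Removing an arc from $W(A,B',B)$ gives a cobordism $W$ from $Y(A,B')$ to $Y(A,B)\#M$. By Lemma~\ref{lem:wall}, $H_1(W)=0$. Every class $(a,b,c)\in H_2(W)$ has $a\in L_A\cap L_B=0$, so the intersection form vanishes. Therefore $W$ is spin. Parts (1) and (2) of Theorem~\ref{thm:BG}, applied to the spin structure, give the right-hand inequality. Exchanging $B$ and $B'$ gives the other.
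\end{proof}

It follows that the large-scale behavior of $d$ on $\I_g$ does not depend on the embedding.

\begin{prop}\label{prop:transfer}
Let $S\subset Y$ and $S'\subset Y'$ be genus $g$ surfaces in homology spheres. There are $f\in\Mod_g$ and a constant $C$ such that
\[
|d(Y_{S,f\phi f^{-1}})-d(Y'_{S',\phi})|\leq C\qquad\text{for all }\phi\in\I_g .
\]
\end{prop}

\begin{proof}
Write $Y=Y(A,B)$ and $Y'=Y(A',B')$. The group $\mathrm{Sp}(H)$ is transitive on ordered splittings of $H$ into two Lagrangians, and $\Mod_g$ surjects onto it. So we may choose $f$ with $L_{fA'}=L_A$ and $L_{fB'}=L_B$. Put $\psi=f\phi f^{-1}$. Then $Y_\psi=Y(A,\psi B)$ and $Y'_\phi=Y(fA',\psi fB')$. Replace $\psi B$ by $\psi fB'$, and then $A$ by $fA'$. Lemma~\ref{lem:compare} bounds the two changes in $d$ in terms of the manifolds $Y(\psi B,\psi fB')=Y(B,fB')$ and $Y(A,fA')$. Neither depends on $\phi$.
\end{proof}

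Now let $F$ be a connected surface of genus $m\geq1$ with two boundary components $q_1,q_2$, oriented as $\partial F$. Let $h$ denote the circle factor of $F\times S^1$. For $n\neq0$, define $M_{m,n}$ by Dehn filling the two boundary tori of $F\times S^1$ along $h-nq_1$ and $h+nq_2$. Since $q_1+q_2=0$ in homology, $H_1(M_{m,n})\cong\Z^{2m+1}$. The two filled fibers are \emph{complementary legs}, and the cobordism below is an instance of the known procedure for cancelling such legs \cite{Aceto,Lecuona}.

\begin{lem}\label{lem:seifert}
For every $n\neq0$, we have $\dt(M_{m,n})=\dt(-M_{m,n})=c(m)$.
\end{lem}

\begin{proof}
Let $\kappa\subset\Sigma_m\times[0,1]$ be a properly embedded, boundary-parallel arc with both endpoints on $\Sigma_m\times\{1\}$. Let $E$ be its exterior and $q$ its meridian. Identify $E\cap(\Sigma_m\times\{1\})$ with $F$. Along the annulus $q\times\kappa\subset\partial E$, the curves $q_1$ and $q_2$ are isotopic to $q$ and $-q$. The boundary of $E\times S^1$ contains $(q\times h)\times\kappa$. Attach $(D^2\times S^1)\times\kappa$ there, sending $\partial D^2$ to $h-nq$. The result is a cobordism $V$ from $M_0=\Sigma_m\times S^1$ to $M_{m,n}$.

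Since $E\simeq\Sigma_m\vee q$, the homology of the pair $(E\times S^1,M_0)$ is freely generated by $q$ in degree one and $q\times h$ in degree two. Up to homotopy, $V$ is obtained from $E\times S^1$ by adding a two-cell and a three-cell. Their boundaries in this relative homology are $-nq$ and $\pm\, q\times h$. Hence $H_*(V,M_0)$ is $\Z/n$, concentrated in degree one. By duality, $V$ is a rational homology cobordism.

Moreover $H^3(V,M_0)=0$, so $H^2(V)\to H^2(M_0)$ is onto, and the torsion spin$^c$ structure on $M_0$ extends over $V$. This restriction map is rationally injective, so the extension has torsion first Chern class. Apply parts (3) and (4) of Theorem~\ref{thm:BG} to $V$ and $-V$, noting that $-M_0\cong M_0$.
\end{proof}

\begin{prop}\label{prop:surface}
Let $F$ be a connected, oriented surface of genus $m\geq 1$ in a homology sphere $Y$, with two boundary components $K_1,K_2$. For $n\neq0$, let $Y'$ be the result of surgery on $K_1$ and $K_2$ with coefficients $-1/n$ and $1/n$, relative to the framings given by $F$. Then $Y'$ is a homology sphere and
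\[
|d(Y')-d(Y)|\leq c(m).
\]
\end{prop}

\begin{proof}
Write $Y=Y(A,B)$, where $-B=F\times[-1,1]$ is a thickening of $F$. The curves $K_i\times\{0\}$ form a bounding pair on the genus $2m+1$ surface $\partial B$, and their surface framings agree with those given by $F$. Thus $Y'=Y(A,\tau B)$ for the Torelli element $\tau=T_{K_1}^nT_{K_2}^{-n}$, and $Y'$ is a homology sphere.

The double $Y(B,B)$ is the open book with page $F$, binding $K_1\cup K_2$, and trivial monodromy. The exterior of the binding is $F\times S^1$. The meridian of each $K_i$ is $h$, and its surface-framed longitude is $q_i$. Since $Y(B,\tau B)$ is obtained by $(-1/n,1/n)$-surgery on the binding, it is diffeomorphic to $M_{m,n}$ up to orientation. Lemmas~\ref{lem:compare} and~\ref{lem:seifert} finish the proof.
\end{proof}

\upperthm*

\begin{proof}
Write $Y=Y(A,B)$ and $B_i=\phi_{i+1}^{n_{i+1}}\cdots\phi_q^{n_q}B$. Each $B_i$ is complementary to $A$, and
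\[
d(Y_\phi)-d(Y)=\sum_{i=1}^q\big(d(A,\phi_i^{n_i}B_i)-d(A,B_i)\big).
\]
So it is enough to treat $q=1$. Write $k=k_1$ and $n=n_1$.

If $\phi_1$ is a bounding pair map, apply Proposition~\ref{prop:surface} to the genus $k$ subsurface of $S$ bounded by the pair.

If $\phi_1=T_\gamma$ is a separating twist, remove a small open disk from the genus $k$ subsurface bounded by $\gamma$. The new boundary component bounds a disk that misses $\gamma$ and induces the same framing, so $1/n$-surgery on it has no effect. Proposition~\ref{prop:surface} again gives $|d(Y_\phi)-d(Y)|\leq c(k)$. Finally, passing from $Y_{T_\gamma^j}$ to $Y_{T_\gamma^{j+1}}$ is $(-1)$-surgery on a knot in a homology sphere, because the surface framing of a separating curve is its Seifert framing. The trace of this surgery has intersection form $\langle-1\rangle$, so $d$ does not decrease, by Theorem~\ref{thm:BG}(2). Hence $d(Y_\phi)-d(Y)$ is nonnegative for $n>0$ and nonpositive for $n<0$.
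\end{proof}

The surface in Proposition~\ref{prop:surface} need not lie in $S$. This gives a further exponent-free estimate, which we use in Section~\ref{sec:cyclic}. We write $[u,v]=uvu^{-1}v^{-1}$.

\begin{prop}\label{prop:commutator}
Let $S$ be a surface in a homology sphere $Y$, and let $\gamma,\gamma'\subset S$ meet transversely in exactly two points, of opposite signs. For all $a,b\in\Z$, the Torelli element $\phi=[T_\gamma^a,T_{\gamma'}^b]$ satisfies $|d(Y_\phi)-d(Y)|\leq2$.
\end{prop}

\begin{proof}
We may assume $ab\neq0$. In a collar $S\times[1,4]$, the manifold $Y_\phi$ is given by surgery on $\gamma\times\{1\}$, $\gamma'\times\{2\}$, $\gamma\times\{3\}$, $\gamma'\times\{4\}$, with coefficients $-1/a$, $-1/b$, $1/a$, $1/b$. The annulus $\gamma\times[1,3]$ induces the surface framing on its boundary, and it meets $\gamma'\times\{2\}$ in two points of opposite signs. Tubing along an arc of $\gamma'\times\{2\}$ turns it into an oriented genus one surface $F$ that misses both copies of $\gamma'$. Do the surgeries on these two copies first. The result is diffeomorphic to $Y$ and still contains $F$, so Proposition~\ref{prop:surface} applies to the remaining two surgeries.
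\end{proof}

\section{Families of homology spheres with extremal \texorpdfstring{$d$}{d}-invariants}\label{sec:sharp}

In this section $S$ is a genus $g$ Heegaard surface of $S^3=Y(A,B)$. By Waldhausen's theorem \cite{Waldhausen}, any two such splittings are equivalent. We first attain the bounds of Theorem~\ref{thm:upper} for one syllable, and then show how to add up the contributions of many syllables.

\subsection{Powers of one generator}

\begin{lem}\label{lem:one}
Let $\phi$ be a positive separating twist or a bounding pair map, of genus $k$, and let $n\neq0$. Let $\epsilon=\pm1$. There is a conjugate $\chi$ of $\phi$ such that
\[
d(S^3_{\chi^n})=
\begin{cases}
\epsilon\,c(k)&\text{if $\phi$ is a bounding pair map or $\epsilon n>0$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
In the second case, take $\chi$ to be the twist along a separating curve of genus $k$ that bounds a disk in $B$. Then $S^3_{\chi^n}=S^3$.

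In the first case we may assume $\epsilon n>0$, since the inverse of a bounding pair map is a bounding pair map of the same genus. Let $K=T_{2,-\epsilon(2k+1)}$. By \eqref{eq:torus}, it suffices to find $\chi$ with $S^3_{\chi^n}=S^3_{-1/n}(K)$. The knot $K$ is fibered of genus $k$, so the union of two fibers is a Heegaard surface of genus $2k$, which $K$ divides into two halves. Stabilize $g-2k$ times in one half, and identify the result with $S$. Now $K$ is a separating curve of genus $k$ on $S$, and if $\phi$ is a separating twist we take $\chi=T_K$.

If $\phi$ is a bounding pair map, then $g>2k$, so there is a stabilizing handle. Let $\gamma_2$ be a nonseparating curve in it that bounds a disk in $B$. Let $\gamma_1$ be a band sum in $S$ of $K$ with a parallel copy of $\gamma_2$, chosen so that $K,\gamma_1,\gamma_2$ bound a pair of pants. Then $\chi=T_{\gamma_1}T_{\gamma_2}^{-1}$ is a bounding pair map of genus $k$. We have $T_{\gamma_2}B=B$, so only the surgery on $\gamma_1$ matters. Sliding across the disk shows that $\gamma_1$ is isotopic to $K$ in $S^3$. Its surface framing is zero, because it is homologous to $\gamma_2$ in $S$. Hence $S^3_{\chi^n}=S^3_{-1/n}(K)$.
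\end{proof}

\subsection{Combining generators}
By Lemma~\ref{lem:wall}, changing the fillings in a triple by Torelli elements preserves the intersection form. Lambert-Cole \cite{LC} used this observation to study trisections. We apply it to the standard trisection of a connected sum of $g$ projective planes.

\superthm*

\begin{proof}
Choose disjoint one-holed tori $P_1,\dots,P_g\subset\Sigma$ and curves $\alpha_j,\beta_j\subset P_j$ meeting once, such that the $\alpha_j$ bound disks in $A$ and the $\beta_j$ bound disks in $B$. Orient them so that $\langle\alpha_j,\beta_j\rangle=1$ for the pairing of Lemma~\ref{lem:wall}. Let $C$ be the handlebody in which the curves of class $\alpha_j+\epsilon\beta_j$ in $P_j$ bound disks.

Choose $f$ and $t$, supported in $\bigcup P_j$, acting on each $H_1(P_j)$ by
\[
f\colon\ \alpha_j\mapsto\alpha_j,\ \ \beta_j\mapsto\epsilon\alpha_j+\beta_j,
\qquad
t\colon\ \alpha_j\mapsto\alpha_j+\epsilon\beta_j,\ \ \beta_j\mapsto\beta_j .
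\]
A nonseparating curve in a one-holed torus is determined up to isotopy by its homology class. Therefore
\[
fA=A,\qquad fB=C,\qquad tA=C,\qquad tB=B.
\]

Put $\phi'=f\phi f^{-1}$ and $\psi'=t\psi t^{-1}$, and consider $W(A,\phi'C,\phi'\psi'B)$. The three pairs of fillings give
\begin{align*}
Y(A,\phi'C)&=Y(fA,f\phi B)=S^3_\phi,\\
Y(\phi'C,\phi'\psi'B)&=Y(C,\psi'B)=Y(tA,t\psi B)=S^3_\psi,\\
Y(A,\phi'\psi'B)&=S^3_{\phi*\psi}.
\end{align*}
Removing an arc, we obtain a cobordism $W$ from $S^3_\phi\#S^3_\psi$ to $S^3_{\phi*\psi}$.

Since $\phi',\psi'\in\I_g$, the three Lagrangians are $L_A$, $L_C$, and $L_B$, in this order. By Lemma~\ref{lem:wall}, $H_1(W)=0$ and $H_2(W)$ has a basis
\[
e_j=(\alpha_j,\,-\alpha_j-\epsilon\beta_j,\,\epsilon\beta_j),\qquad\text{with}\qquad e_i\cdot e_j=-\epsilon\,\delta_{ij}.
\]
Thus $\epsilon W$ is a cobordism from $\epsilon(S^3_\phi\#S^3_\psi)$ to $\epsilon S^3_{\phi*\psi}$ with intersection form $\langle-1\rangle^{\oplus g}$. It carries a spin$^c$ structure with $c_1^2+b_2^-=0$, and Theorem~\ref{thm:BG}(2) gives the inequality.
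\end{proof}

\sharpthm*

\begin{proof}
Let $\epsilon$ be the chosen sign, and take $f$, $t$, and $*$ from Theorem~\ref{thm:super}. By Lemma~\ref{lem:one}, each $\phi_i$ has a conjugate $\chi_i$ such that $\epsilon\,d(S^3_{\chi_i^{n_i}})$ equals $c(k_i)$ for $i\in I_\epsilon$ and vanishes otherwise. Put
\[
\psi_i=(t^{i-1}f)\,\chi_i\,(t^{i-1}f)^{-1}.
\]
Then
\[
\psi=\psi_1^{n_1}\cdots\psi_q^{n_q}=\chi_1^{n_1}*\big(\chi_2^{n_2}*(\cdots*(\chi_q^{n_q}*1)\cdots)\big).
\]
Applying Theorem~\ref{thm:super} $q$ times gives $\epsilon\,d(S^3_\psi)\geq\sum_{i\in I_\epsilon}c(k_i)$. Theorem~\ref{thm:upper} gives the opposite inequality.
\end{proof}

\begin{rmk}
The proof produces explicit geodesics. For each $1\leq k\leq g/2$, it gives a separating curve $\gamma$ of genus $k$ such that
\[
z_n=T_\gamma\,T_{t(\gamma)}\cdots T_{t^{n-1}(\gamma)}
\]
has $d(S^3_{z_n})=c(k)\,n$ for all $n\geq1$. Hence $z_n$ has word length and syllable length exactly $n$ with respect to $\A_k$. Every subword of length $n$ of the bi-infinite word $\prod_{i\in\Z}T_{t^i(\gamma)}$ is conjugate to $z_n$, so this word is a geodesic in both metrics.
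\end{rmk}

\section{Powers of pseudo-Anosov maps}\label{sec:cyclic}

The plan is to find elements along whose powers $d$ grows with arbitrarily large slope, and then to modify them in ways that change the slope by a bounded amount. Fix $g\geq2$. To measure the modifications, define
\[
\rho(\phi)=\sup\big\{|d(A,\phi B)-d(A,B)| : A,B\text{ complementary}\big\}
\]
for $\phi\in\I_g$. This function is subadditive and invariant under conjugation by $\Mod_g$. By Theorem~\ref{thm:upper} it is finite, and it is at most $g$ on every power of a separating twist or bounding pair map. The element $(\eta\psi)^n\psi^{-n}$ is a product of $n$ conjugates of $\eta$. So for every embedding, all $\eta,\psi\in\I_g$, and all $n\geq1$,
\begin{equation}\label{eq:perturb}
|d(Y_{(\eta\psi)^n})-d(Y_{\psi^n})|\leq n\,\rho(\eta).
\end{equation}

Our starting elements are supported near a bridge sphere of a two-bridge knot. This is the setting of \cite{Yu}, where the correction terms of all powers are computed from signatures, and the next lemma also follows from those computations together with Proposition~\ref{prop:transfer}. We include a short direct proof.

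\begin{lem}\label{lem:steep}
Let $S$ be a genus $g$ surface in a homology sphere $Y$. There are elements $w_N\in\I_g$ and a constant $C\geq0$ such that $d(Y_{w_N^n})\geq n(N-2)-C$ for all $N,n\geq1$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:transfer}, we may work with one embedded surface of our choice. Draw the unknot $K\subset S^3$ as the closure of the vertical two-strand braid with one negative crossing, with one closing arc on the left and one on the right. Let $D$ be a round ball about the crossing, and let $A$ be the exterior in $D$ of the two strands. On the genus two surface $\partial A$, let $x$ and $y$ be meridians of the strands. Let $\gamma_1$ be the great circle of $\partial D$ separating the two top endpoints from the two bottom ones, and let $\gamma_2$ be the great circle separating left from right. Add $g-2$ small trivial handles to $A$ away from these four curves. We take $S=\partial A$, viewed in $Y=S^3_{-1}(K)$, and put
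\[
w_N=T_{\gamma_1}^{-N}\,T_{\gamma_2}^{-N}\,T_x^{2N}\,T_y^{2N}.
\]
With suitable orientations, $\gamma_1=x+y$ and $\gamma_2=x-y$ in $H$. These classes are pairwise orthogonal, and $(x+y)^{\otimes2}+(x-y)^{\otimes2}=2x^{\otimes2}+2y^{\otimes2}$. The transvection formula therefore shows that $w_N\in\I_g$.

The manifold $Y_{w_N}$ is surgery on a link in $S^3$, with coefficient $-1$ on $K$, $1/N$ on $\gamma_1$ and $\gamma_2$, and $-1/(2N)$ on $x$ and $y$. Here $\gamma_2$ is pushed to the outside of $D$, where it bounds a disk missing the other components, so it can be erased. Remove $x$ and $y$ by Rolfsen twists. Each raises the coefficient of $K$ by $2N$. Removing $\gamma_1$ in the same way adds $N$ left-handed full twists to the braid and lowers the coefficient by $4N$. Thus $Y_{w_N}=S^3_{-1}(T_{2,-2N-1})$, and \eqref{eq:torus} gives
\[
d(Y_{w_N})=c(N)\geq N .
\]

Since $T_x$ and $T_y$ commute with all four twists,
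\[
w_aw_bw_{a+b}^{-1}=T_{\gamma_1}^{-a}\,[T_{\gamma_2}^{-a},T_{\gamma_1}^{-b}]\,T_{\gamma_1}^{a}.
\]
The curves $\gamma_1$ and $\gamma_2$ meet twice, with opposite signs. So $\rho(w_aw_bw_{a+b}^{-1})\leq2$ by Proposition~\ref{prop:commutator}. By induction, $\rho(w_N^nw_{nN}^{-1})\leq2(n-1)$. Hence $d(Y_{w_N^n})\geq nN-2(n-1)$.
\end{proof}

The next lemma relies on the fact that Theorem~\ref{thm:upper} does not involve the size of the exponents.

\begin{lem}\label{lem:dense}
Let $\N$ be as in Theorem~\ref{thm:cyclic}. There is a constant $C_1$ such that for every $w\in\I_g$ there is $\eta\in\I_g$ with $\eta w\in\N$ and $\rho(\eta)\leq C_1$.
\end{lem}

\begin{proof}
The group $G=\I_g/\N$ is generated by the image $X$ of a finite subset of $\A_1$. We recall the standard fact that, for some $r$, every element of $G$ is a product of at most $r$ powers of elements of $X$. To see this, induct on the nilpotency class $s$. The last nontrivial term of the lower central series is central, and is generated by the finitely many iterated commutators $[x_1,\dots,x_s]$ with $x_i\in X$. Each power $[x_1,\dots,x_s]^n=[x_1^n,x_2,\dots,x_s]$ is a product of boundedly many powers of elements of $X$, and the inductive hypothesis handles the quotient.

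Now write the image of $w^{-1}$ as such a product, and let $\eta$ be the corresponding word in $\I_g$. Then $\eta w\in\N$ and $\rho(\eta)\leq rg$.
\end{proof}

The last ingredient is a routine argument in the curve graph.

\begin{lem}\label{lem:pA}
Let $\psi,e\in\I_g$ be nontrivial. Then $e'\psi$ is pseudo-Anosov for some conjugate $e'$ of $e$ in $\Mod_g$.
\end{lem}

\begin{proof}
The curve graph is Gromov hyperbolic, and the mapping classes acting loxodromically on it are exactly the pseudo-Anosov ones \cite{MM}. The action is acylindrical \cite{Bowditch}. Choose a pseudo-Anosov map $h$ whose action on $H$ has infinite order \cite{Papadopoulos}, with attracting and repelling points $h^+$ and $h^-$ at infinity. The stabilizer of $h^+$ contains $h$ but no pair of independent loxodromics, so it is virtually cyclic by \cite[Theorem 1.1]{Osin}. The same holds for $h^-$. Since $\I_g$ is torsion-free and contains no nonzero power of $h$, no nontrivial element of $\I_g$ fixes $h^+$ or $h^-$.

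Fix a vertex $o$, write $(\cdot\,|\,\cdot)_o$ for the Gromov product, and put $e_n=h^neh^{-n}$. Since $e^{\pm1}h^-\neq h^-$, the numbers
\[
(o\,|\,e_n^{\pm1}o)_{h^no}=(h^{-n}o\,|\,e^{\pm1}h^{-n}o)_o
\]
are bounded as $n\to\infty$. Therefore
\[
(h^no\,|\,e_n^{\pm1}o)_o=\operatorname{dist}(o,h^no)-(o\,|\,e_n^{\pm1}o)_{h^no}\longrightarrow\infty ,
\]
so $e_n^{\pm1}o\to h^+$. Put $u_n=e_n\psi$. The vertex $u_no$ is at constant distance from $e_no$, so $u_no\to h^+$. On the other hand, $u_n^{-1}o\to\psi^{-1}h^+\neq h^+$. Thus $(u_no\,|\,u_n^{-1}o)_o$ is bounded, and
\[
\operatorname{dist}(o,u_n^2o)-\operatorname{dist}(o,u_no)=\operatorname{dist}(o,u_no)-2(u_no\,|\,u_n^{-1}o)_o\longrightarrow\infty .
\]
An isometry of a $\delta$-hyperbolic space is loxodromic once this difference exceeds $2\delta$ \cite[Chapter 9]{CDP}. So $u_n$ is pseudo-Anosov for large $n$.
\end{proof}

\cyclicthm*

\begin{proof}
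The group $\I_g$ contains a nonabelian free group, so $\N$ is nontrivial. Fix $1\neq e\in\N$. Take $C$ and $C_1$ from Lemmas~\ref{lem:steep} and~\ref{lem:dense}, and choose an integer
\[
N\geq R+2+C+C_1+\rho(e)+|d(Y)|.
\]
Choose $\eta$ with $\psi=\eta w_N\in\N$ and $\rho(\eta)\leq C_1$. Then $d(Y_\psi)\geq N-2-C-C_1>d(Y)$, so $\psi\neq1$. By Lemma~\ref{lem:pA}, there is a conjugate $e'$ of $e$ such that $\phi=e'\psi$ is pseudo-Anosov. Since $\N$ is normal in $\Mod_g$, we have $\phi\in\N$. Finally, $\phi=(e'\eta)w_N$ and $\rho(e'\eta)\leq\rho(e)+C_1$. By \eqref{eq:perturb} and Lemma~\ref{lem:steep},
\[
d(Y_{\phi^n})\geq n\big(N-2-C_1-\rho(e)\big)-C\geq Rn+d(Y)
\]
for all $n\geq1$.
\end{proof}

\end{document}
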